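\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Log}{\operatorname{Log}}
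\newcommand{\Arg}{\operatorname{Arg}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\act}{\mathrm{act}}

\title[Optimal rates for spectra of MANOVA estimators]
{Eigenvalue distributions of variance components estimators:
universality and the optimal rate for arbitrary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan and Johnstone showed that the spectrum of a MANOVA estimator of a
$p\times p$ variance component is asymptotically described by a deterministic
law, provided that the random effects are Gaussian, all dimensions are
comparable, and the model matrices are bounded. We prove that the Kolmogorov
distance between the spectrum and this law is $O(\log p/p)$ with high
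probability, uniformly over all sample sizes, designs, and covariances. The only
assumption is a variance bound for quadratic forms of the effects, which for
independent coordinates is a finite fourth moment. In this generality, neither
the rate nor the moment condition can be improved. The bound is explicit in the
number $k$ of effects, and it tends to zero in the full range $k=o(p)$. The proof
reveals the realizations of the effects one at a time and follows the
deterministic equivalent of a log-determinant, conditional on those revealed.
An adaptive regularization replaces the usual stability analysis of the
fixed-point equations.
\end{abstract}

\maketitle

\section{Introduction}
In quantitative genetics, the covariance of $p$ traits is split into genetic and
environmental parts, which are estimated from measurements on related
individuals \cite{LW}. The spectrum of the genetic part indicates in how many
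directions a population can respond to selection. When $p$ is large, the
eigenvalues of the estimate are far from those of the estimand, and Fan and
Johnstone \cite{FJ} computed the law that they follow instead. Their equations
have since become a starting point for work on principal components \cite{FSW},
linear spectral statistics \cite{XJ24}, and shrinkage estimation \cite{XJ26}.

To use this law on data, one needs to know how accurate it is at finite $p$. One
also needs to know whether it survives non-Gaussian traits, severely unbalanced
designs, and covariance spectra that range over many orders of magnitude.
We address these questions with a single non-asymptotic bound.

The model is
\begin{equation}\label{eq:model}
Y=X\beta+\sum_{r=1}^k U_r\alpha_r \in \R^{n\times p},
\end{equation}
with deterministic $X\beta$ and $U_r\in\R^{n\times I_r}$. Throughout, the rows of
the matrices $\alpha_r\in\R^{I_r\times p}$ are all independent, and each row of
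$\alpha_r$ has mean zero and covariance $\Sigma_r$. The rows need not be Gaussian
or identically distributed, and $\Sigma_r$ may be singular. We consider any
estimator
\[\hS=Y^TBY,\qquad B=B^T\in\R^{n\times n},\quad BX=0.\]
MANOVA estimators and MINQUEs have this form. Let $N=I_1+\ldots+I_k$, stack
$\alpha_1,\ldots,\alpha_k$ into $\alpha\in\R^{N\times p}$, and set
\[U=(U_1\mid\cdots\mid U_k),\qquad F=U^TBU,\qquad\text{so that}\qquad
\hS=\alpha^TF\alpha.\]
Every real symmetric $F$ arises in this way. In particular, $\hS$ may be
indefinite.

\subsection{Main result}
We begin with the theorem to be improved. Let $\mu_{\hS}$ be the empirical
distribution of the eigenvalues of $\hS$. For $a,b\in\C^k$, write
$D(a)=\diag(a_1\Id_{I_1},\ldots,a_k\Id_{I_k})$ and
$b\cdot\Sigma=\sum_r b_r\Sigma_r$. Let $\Tr_r$ be the trace of the
$r^{\text{th}}$ diagonal block, of size $I_r$, of an $N\times N$ matrix.

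\begin{theorem}[{\cite[Theorem 1.2]{FJ}}]\label{thm:FJ}
For every $z\in\C^+$, the system
\begin{equation}\label{eq:ab}
a_r=-\Tr\big((z\Id_p+b\cdot\Sigma)^{-1}\Sigma_r\big),\qquad
b_r=-\Tr_r\big([\Id_N+FD(a)]^{-1}F\big),\qquad r=1,\ldots,k,
\end{equation}
has exactly one solution with $a_r\in\C^+\cup\{0\}$ and
$b_r\in\overline{\C^+}$, and
\[m_0(z)=-p^{-1}\Tr(z\Id_p+b\cdot\Sigma)^{-1}\]
is the Stieltjes transform of a probability measure $\mu_0$. Suppose that the
effects are Gaussian, $k$ is fixed, $n,p,I_1,\ldots,I_k\to\infty$ at comparable
rates, and $n\|B\|$, $\|U_r\|$, $\|\Sigma_r\|$ stay bounded. Then
$\mu_{\hS}-\mu_0\to0$ weakly almost surely.
\end{theorem}

We have moved a factor $I_r$ from the matrix $F$ of \cite{FJ} into $a_r$. The
first assertion applies to every individual model: the matrices
$U_r\otimes\Id_m$, $\Sigma_r\otimes\Id_m$, $m^{-1}B\otimes\Id_m$ satisfy the
hypotheses of \cite{FJ} as $m\to\infty$, and they lead to the same equations
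up to a rescaling of $a$.

We measure the error in the Kolmogorov distance
\[\dK(\mu,\nu)=\sup_{x\in\R}\big|\mu((-\infty,x])-\nu((-\infty,x])\big|.\]
Unlike weak convergence, this distance sees the spectrum at every scale. We
replace all of the hypotheses of Theorem \ref{thm:FJ} by the following one. For
some $\kappa\geq1$, each row $y\in\R^p$ of each $\alpha_r$ satisfies
\begin{equation}\label{eq:V}
\Var(y^T\Theta y)\leq\kappa\,\|\Sigma_r^{1/2}\Theta\Sigma_r^{1/2}\|_\HS^2
\qquad\text{for all real symmetric }\Theta.
\end{equation}
Gaussian rows satisfy this with $\kappa=2$. Define the increasing function
\[\cL(s)=s\log(2+p/s),\qquad s>0.\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all
$k,n,p,I_r,U_r,B,\Sigma_r$, whenever \eqref{eq:V} holds.
\begin{enumerate}[(a)]
\item We have $\log\E\exp\big(p\,\dK(\mu_{\hS},\mu_0)\big)\leq C\cL(\kappa k)$.
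In particular, for every $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:mainbound}
\dK(\mu_{\hS},\mu_0)\leq C\,\frac{\kappa k}{p}
\log\Big(2+\frac{p}{\kappa k}\Big)+\frac tp.
\end{equation}
\item For every $z\in\C^+$ and every real symmetric $\Theta$ with
$\|\Theta\|\leq1$,
\[\log\E\exp\Big(\frac{\Im z}{4}\Big|\Tr\Theta\big[(\hS-z\Id_p)^{-1}
+(z\Id_p+b\cdot\Sigma)^{-1}\big]\Big|\Big)\leq C\cL(\kappa k).\]
\end{enumerate}
\end{theorem}

Thus, for fixed $k$ and $\kappa$, the law $\mu_0$ predicts the number of
eigenvalues in every interval simultaneously, up to an error $O(\log p)$.
Proposition \ref{prop:sharp} shows that the theorem is sharp in three respects.
The order $\log p/p$ is attained by Gaussian models. The range $\kappa k=o(p)$,
in which the bound tends to zero, cannot be enlarged. For independent
coordinates with infinite fourth moment, there are designs for which $\dK$ does
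not tend to zero.

\begin{remark}
Suppose $p\,\dK(\mu_{\hS},\mu_0)\leq\ell$. Integration by parts gives the local
law
\[\big|p^{-1}\Tr(\hS-z\Id_p)^{-1}-m_0(z)\big|\leq\frac{\pi\ell}{p\Im z}
\qquad\text{for all }z\in\C^+.\]
Also, for $\ell<j<p-\ell$, the $j^{\text{th}}$ smallest eigenvalue of $\hS$ lies
between the quantiles of $\mu_0$ of orders $(j-\ell)/p$ and $(j+\ell)/p$. No
regularity of $\mu_0$ is needed. It may have atoms, cusps, or many small
components.
\end{remark}

If $N=O(p)$, as in Theorem \ref{thm:FJ}, and no rate is sought, then a weak law
of large numbers can take the place of \eqref{eq:V}. Suppose that each row $y$ of
each $\alpha_r$ satisfies
\begin{equation}\label{eq:W}
\E\big|y^T\Theta y-\Tr\Theta\Sigma_r\big|\leq
\delta p\,\|\Sigma_r^{1/2}\Theta\Sigma_r^{1/2}\|
\qquad\text{for all real symmetric }\Theta.
\end{equation}

\begin{theorem}\label{thm:weak}
Consider models indexed by $p\to\infty$ that satisfy \eqref{eq:W}, with
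$k/p\to0$ and $\delta kN/p\to0$. Then $\dK(\mu_{\hS},\mu_0)\to0$ almost surely.
\end{theorem}

For fixed $k$ and $N=O(p)$, this requires only $\delta\to0$, which for i.i.d.\
coordinates means a finite variance. Conditions of this type appear in
\cite{BZ}. Yaskov \cite{Yas} showed that such weak concentration is necessary and
sufficient for the Marcenko-Pastur theorem to hold for all projections of an
isotropic vector.

Several works have refined Theorem \ref{thm:FJ} within its asymptotic regime.
Fan, Sun, and Wang \cite{FSW} showed that, for a Gaussian bulk, the
eigenvalues stay in any fixed neighborhood of the support of $\mu_0$, and they
located the outliers created by spikes. Xie and Johnstone \cite{XJ24} proved a
central limit theorem for linear spectral statistics. Tracy-Widom limits at
regular edges are known when each $\Sigma_r$ is a multiple of the identity
\cite{FJ22}. Closest to our result in allowing non-Gaussian entries and
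non-commuting covariances is the work of Deitmar \cite{Dei}, on a family of
positive semidefinite models that overlaps with ours. Under sixth moment,
boundedness, and non-degeneracy assumptions, it approximates normalized resolvent
traces to within $n^{-1/2+\eps}$ at a fixed distance from the real axis.

More is known for sample covariance matrices, where $k=1$ and $F=\Id/n$. For
$\Sigma_1=\Id$ and independent entries with sub-exponential tails, G\"otze and
Tikhomirov \cite{GT} bounded $\dK$ by $n^{-1}(\log n)^{C}$ with an exponent
$C>4$. For general $\Sigma_1$, the local laws of \cite{KY,FMPW,MM} are optimal up
to factors $n^\eps$ on regular spectral domains. Those of \cite{FMPW,MM} assume,
as we do, a condition on quadratic forms, but require concentration to all
polynomial orders. To our knowledge, \eqref{eq:mainbound} is new even in this
special case. On the other hand, the works above give information that we do not
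obtain, such as absence of outliers, limiting fluctuations, and anisotropic
bounds of optimal size.

\subsection{Overview of proof}
The eigenvalue counting function is the imaginary part of a log-determinant.
After linearization, the matrix in question is a deterministic matrix $A$ plus a
sum of $N$ independent matrices of rank at most two, one for each row of
$\alpha$. Given some of the rows, we replace the others by their self-energy and
solve the resulting Dyson equation. This gives a conditional prediction $\Phi$
for the log-determinant. It is determined by $\mu_0$ when no row is known, and
it is exact when all are known. The proof has two steps.
\begin{enumerate}[1.]
\item We add to $A$ an imaginary part with $2k$ parameters. If it smooths over at
least $K$ eigenvalues in each of $2k$ directions, then revealing a row changes
$\Im\Phi$ by a bounded amount, whose mean and variance are $O(\kappa w/K)$.
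Here $w$ is the share of the smoothing carried by that row.
\item Whenever this condition fails, we double one parameter, at a cost $O(K)$.
With a suitable initialization this happens $O(k\log(2+p/(kK)))$ times, whatever
the data. For $K$ a large multiple of $\kappa$, the share $w$ released by each
row pays for the error of step 1, and we obtain an exponential supermartingale.
\end{enumerate}
The boundedness in step 1 is a form of eigenvalue interlacing. It is the reason
that four moments yield exponential tails. The stability that we need comes from
the Schwarz lemma and Harnack's inequality, so no constant depends on the model.

Several ingredients come from earlier work. Martingale decompositions over rows
are classical \cite{BS}, and functionals like $\Phi$ are the standard
deterministic equivalents of log-determinants \cite{HLN,CDS}. Our process is a
discrete relative of the method of characteristics, as used by Huang and Landon
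\cite{HL} and, with random characteristics, by von Soosten and Warzel \cite{SW}.
In particular, the condition in step 1 is modeled on the lower bound for
$\Im z\cdot\Im m(z)$ with which \cite{HL} treats Dyson Brownian motion from
general initial data.

\subsection{Outline of paper}
Section \ref{sec:examples} gives examples and lower bounds. Section
\ref{sec:dyson} collects the deterministic tools, and Section \ref{sec:rows}
carries out the two steps above. Appendix \ref{app:examples} proves the lower
bounds. Appendix \ref{app:conclusion} passes from log-determinants to Theorems
\ref{thm:main} and \ref{thm:weak}.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_\HS$
for the Hilbert-Schmidt norm. For a square matrix, $\Im T=(T-T^*)/(2i)$.
Inequalities between matrices refer to the positive semidefinite order. The open
upper half-plane is $\C^+$, and $\Log$ and $\Arg$ are principal branches. We set
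$[N]=\{1,\ldots,N\}$. The letter $C$ stands for absolute constants, which may
differ between occurrences.

\section{Specialization to distributions and designs}\label{sec:examples}

\subsection{Independent coordinates}
Let $y=\Sigma_r^{1/2}x$, where $x$ has independent coordinates with mean 0 and
variance 1. For real symmetric $\Theta$,
\[\Var(x^T\Theta x)=2\sum_{l\neq l'}\Theta_{ll'}^2
+\sum_l(\E x_l^4-1)\Theta_{ll}^2.\]
So \eqref{eq:V} holds with $\kappa=\max(2,\max_l\E x_l^4-1)$. Without fourth
moments we have the following.

\begin{corollary}
Let $k$ be fixed and $N=O(p)$. Suppose $\alpha_r=G_r\Sigma_r^{1/2}$, where the
entries of $G_r$ are i.i.d.\ from a fixed law with mean 0 and variance 1. Then
$\dK(\mu_{\hS},\mu_0)\to0$ almost surely, for arbitrary $U_r$, $B$, and
$\Sigma_r$.
\end{corollary}
\begin{proof}
Let $x$ be a row of $G_r$. Truncate its coordinates at level $t$ and recenter
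them, to get $x'$. Put $s_t^2=\E[x_1^2\mathbf{1}\{|x_1|>t\}]$. For
$\|\Theta\|\leq1$, Cauchy-Schwarz gives
$\E|x^T\Theta x-x'^T\Theta x'|\leq2s_tp$, while
$\Var(x'^T\Theta x')\leq C_tp$ for a constant $C_t$ depending only on $t$. Hence
\eqref{eq:W} holds with $\delta=\inf_t(4s_t+\sqrt{C_t/p})$, which tends to 0.
Apply Theorem \ref{thm:weak}.
\end{proof}

\subsection{One-way classification}
Suppose that $n$ individuals fall into $I$ groups of sizes $J_1,\ldots,J_I$,
where $n>I\geq2$. Then $k=2$, $U_1$ is the group incidence matrix, $U_2=\Id_n$,
and $X$ is a column of ones. Let $\pi_0$ and $\pi_0+\pi_1$ be the orthogonal
projections onto the column spans of $X$ and $U_1$, and let
$\pi_2=\Id_n-\pi_0-\pi_1$. The MANOVA estimator $\hS_1$ of the between-group
covariance uses
\[B=\frac1{J_0}\Big(\frac{\pi_1}{I-1}-\frac{\pi_2}{n-I}\Big),\qquad
J_0=\frac{n-n^{-1}\sum_{l=1}^I J_l^2}{I-1}.\]

\begin{corollary}
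Assume \eqref{eq:V}. Let $\mu_0$ be defined as in Theorem \ref{thm:FJ}, with the
equations for $b_1,b_2$ given by
\[b_1=-\sum_{l=1}^I\frac{J_l}{J_0(I-1)+J_la_1+a_2},\qquad
b_2=\frac{n-I}{J_0(n-I)-a_2}-\sum_{l=1}^I\frac{1}{J_0(I-1)+J_la_1+a_2}.\]
Then $p\,\dK(\mu_{\hS_1},\mu_0)\leq C\kappa\log(2+p)+t$ with probability at
least $1-e^{-t}$.
\end{corollary}
\begin{proof}
Replacing $B$ by the invertible matrix $\check B=B+\pi_0/(J_0(I-1))$ changes
$\alpha^TF\alpha$ by a matrix of rank at most one, and so moves its spectral
distribution by at most $1/p$ in $\dK$. For $\check F=U^T\check BU$,
\[[\Id_N+\check FD(a)]^{-1}\check F
=U^T(\check B^{-1}+a_1U_1U_1^T+a_2\Id_n)^{-1}U.\]
The matrix inverted on the right has eigenvalue $J_0(I-1)+J_la_1+a_2$ on the
indicator of group $l$, and eigenvalue $a_2-J_0(n-I)$ on the range of $\pi_2$.
Take block traces and apply Theorem \ref{thm:main}.
\end{proof}

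These are the equations of \cite[Corollary 2.1]{FJ}, with $J_0(I-1)$ in place of
$J_0I$. That result requires bounded group sizes, bounded covariances, and $p$,
$I$, $n-I$ all of order $n$.

\subsection{Lower bounds}
By the \emph{white model} we mean $k=1$, $U_1=\Id_n$, $B=\Id_n/n$, and
$\Sigma_1=\Id_p$, with no fixed effects. In this model $\mu_0$ is the
Marcenko-Pastur law with ratio $p/n$.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}[(a)]
\item In the white model with Gaussian rows, there are sample sizes $n=n(p)$ for
which $\P[\dK(\mu_{\hS},\mu_0)\geq0.4\log p/p]\to1$ as $p\to\infty$.
\item For all positive integers $\kappa,k,p$ with $\kappa k\leq p$, there is a
model satisfying \eqref{eq:V} in which $\dK(\mu_{\hS},\mu_0)\geq\kappa k/(4p)$
with probability one.
\item In the white model, let the entries of $\alpha$ be i.i.d.\ from any law
with mean 0, variance 1, and infinite fourth moment. Then for each fixed $p$,
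$\P[\dK(\mu_{\hS},\mu_0)\geq1/2]\to1$ as $n\to\infty$.
\end{enumerate}
\end{proposition}

The examples in (a) and (c) have $n$ much larger than $p$. When $\kappa k$ grows
with $p$, a logarithmic factor remains between these lower bounds and
\eqref{eq:mainbound}, and we do not determine the exact order in that regime.

\section{The Dyson equation}\label{sec:dyson}

\subsection{Background}
Let $\D$ be the convex set of complex matrices $T$ of size $p+N$ with $T=T^T$ and
$\Im T<0$. The eigenvalues $\lambda_l(T)$ lie in the open lower half-plane, so
$\log\det T=\sum_l\Log\lambda_l(T)$ is analytic on $\D$. We use the same branch
for such matrices of other sizes. For $T\in\D$ and complex symmetric $W$, define
\[\|W\|_T=\|\Lambda^{-1/2}W\Lambda^{-1/2}\|,\qquad\Lambda=-\Im T.\]
Note that $\Lambda$ is a real matrix.

\begin{lemma}\label{lem:linalg}
Let $T\in\D$ and $\Lambda=-\Im T$.
\begin{enumerate}[(a)]
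\item $\Im T^{-1}=(T^{-1})^*\Lambda T^{-1}$ and
$\|\Lambda^{1/2}T^{-1}\Lambda^{1/2}\|\leq1$.
\item If $\|W\|_T<1$, then $T+W\in\D$ and $-\Im(T+W)\geq(1-\|W\|_T)\Lambda$.
If $W_l\geq0$ are real and $\sum_lW_l\leq\Lambda$, then
$\|\sum_lt_lW_l\|_T\leq\max_l|t_l|$ for all $t_l\in\C$.
\item If $T'\in\D$ agrees with $T$ outside one row and the corresponding column,
then
\[\Im(\log\det T'-\log\det T)=\Arg(\det T'/\det T).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the resolvent identity and from
$\Lambda^{1/2}T^{-1}\Lambda^{1/2}=(\Lambda^{-1/2}(\Re T)\Lambda^{-1/2}-i\Id)^{-1}$.
The first claim of (b) is immediate, and the second is Cauchy-Schwarz. For (c),
let $T^\circ$ be the common minor obtained by deleting row and column $l$. Then
$\log\det T-\log\det T^\circ=-\Log(T^{-1})_{ll}$, because both sides are
continuous on $\D$, have the same exponential, and agree at $-i\Id$. The same
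holds for $T'$. As $(T^{-1})_{ll}$ and $(T'^{-1})_{ll}$ lie in $\C^+$, the left
side of (c) lies in $(-\pi,\pi)$.
\end{proof}

Regard the rows $y_1,\ldots,y_N$ of $\alpha$ as vectors in the first summand of
$\R^p\oplus\R^N$, and let $e_1,\ldots,e_N$ be the standard basis of the second.
Set
\[R_j=e_jy_j^T+y_je_j^T,\qquad Q_s=\diag(\Sigma_s,0).\]
A subset $S\subseteq[N]$ will index the rows that are not yet revealed. Let
$P_s=P_s(S)$ be the sum of $e_je_j^T$ over those $j\in S$ that index rows of
$\alpha_s$. The self-energy of these rows is the positive linear map
\[\cS_S[M]=\sum_{s=1}^k\big((\Tr P_sM)\,Q_s+(\Tr Q_sM)\,P_s\big).\]
The bilinear form $(M,M')\mapsto\Tr M\cS_S[M']$ is symmetric.

\begin{proposition}[{\cite[Theorem 2.1]{HRS}}]\label{prop:HRS}
For each $T\in\D$, the equation $M=(T-\cS_S[M])^{-1}$ has exactly one solution
with $\Im M>0$. It is the limit of the iterates of
$M\mapsto(T-\cS_S[M])^{-1}$ started from $i\Id$.
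\end{proposition}

(The statement in \cite{HRS} is for an arbitrary positive linear map, and is
written in terms of $iT$ and $-iM$.) Denote the solution by $M_S(T)$. It is
symmetric, since $T-\cS_S[M]\in\D$. It is analytic in $T$ by Montel's theorem,
since the iterates are analytic and bounded by $\|(\Im T)^{-1}\|$. Define
\begin{equation}\label{eq:Phi}
\Phi_S(T)=\log\det(T-\cS_S[M])+\tfrac12\Tr M\cS_S[M],\qquad M=M_S(T).
\end{equation}
Then $\Phi_\emptyset(T)=\log\det T$. On differentiating \eqref{eq:Phi}, the terms
containing the derivative of $M$ cancel, which leaves
\begin{equation}\label{eq:dPhi}
\partial_\tau\Phi_S(T+\tau W)=\Tr WM_S(T+\tau W).
\end{equation}
Hence the Hessian of $\Phi_S$ is
$\cH_T(W,W')=\partial_\tau\Tr WM_S(T+\tau W')|_{\tau=0}$. In particular, this
expression is symmetric in $W$ and $W'$.

\subsection{Analytic tools}
We will twice use the fact that the imaginary part of an analytic function
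determines its derivative. If $f$ is analytic near $\{|\tau|\leq\tau_0\}$, then
its power series gives
\begin{equation}\label{eq:cauchy}
f'(0)=\frac{i}{\pi\tau_0}\int_0^{2\pi}
e^{-i\theta}\,\Im f(\tau_0e^{i\theta})\,d\theta.
\end{equation}

\begin{lemma}\label{lem:tools}
Let $S\subseteq[N]$, $T\in\D$, and $M=M_S(T)$.
\begin{enumerate}[(a)]
\item If $P\geq0$ is real and $\|W\|_T\leq1$, then
$|\cH_T(P,W)|\leq2\Im\Tr PM$. Moreover, for $|\tau|\leq1/2$,
\[\tfrac13\Im\Tr PM\leq\Im\Tr PM_S(T+\tau W)\leq3\Im\Tr PM.\]
\item If $W_l\geq0$ are real, $\sum_lW_l\leq-\Im T$, and $W=\sum_lt_lW_l$ with
$|t_l|\leq1/2$, then
\[|\Phi_S(T+W)-\Phi_S(T)-\Tr WM|\leq6\sum_l|t_l|^2\Im\Tr W_lM.\]
\item If $T=T_0-i\Gamma$, where $T_0\in\D$ and $\Gamma\geq0$ is real, then
\[|\Im\Phi_S(T_0)-\Im\Phi_S(T)-\Re\Tr\Gamma M|\leq\tfrac\pi2\Im\Tr\Gamma M.\]
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\tau\mapsto\Tr PM_S(T+\tau W)$ is analytic on the unit disc and has
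nonnegative imaginary part. So (a) follows from the Schwarz lemma and Harnack's
inequality.

For (b), let $T_\theta=T+\theta W$ with $\theta\in[0,1]$. By Lemma
\ref{lem:linalg}(b), a combination of the $W_l$ with unimodular coefficients
has $\|\cdot\|_{T_\theta}$-norm at most 2. Both parts of (a) then give
\[\sum_{l'}|\cH_{T_\theta}(W_l,W_{l'})|\leq4\Im\Tr W_lM_S(T_\theta)
\leq12\Im\Tr W_lM.\]
By symmetry of $\cH$ and $|t_lt_{l'}|\leq(|t_l|^2+|t_{l'}|^2)/2$, we get
$|\cH_{T_\theta}(W,W)|\leq12\sum_l|t_l|^2\Im\Tr W_lM$. Now apply Taylor's formula.

Part (c) is a version of Pleijel's formula \cite{Ple}. The function
$g(\zeta)=\Tr\Gamma M_S(T_0-\zeta\Gamma)$ is analytic on $\C^+$ with $\Im g\geq0$.
Its Nevanlinna representation provides a positive measure $\nu$ with
$\int(1+x^2)^{-1}d\nu(x)\leq\Im g(i)$ and
\[\Re g(it)-\Re g(i)=\int\frac{x(1-t^2)}{(x^2+t^2)(1+x^2)}\,d\nu(x).\]
By \eqref{eq:dPhi}, $\Im\Phi_S(T_0)-\Im\Phi_S(T)=\int_0^1\Re g(it)\,dt$. The
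claim follows from $g(i)=\Tr\Gamma M$ and
$\int_0^1|x|(x^2+t^2)^{-1}dt\leq\pi/2$.
\end{proof}

\section{Revealing the rows}\label{sec:rows}
We prove a bound for a more general matrix model, in which the deterministic
part is an arbitrary element of $\D$. For $A\in\D$, define
\[\cE(A)=\log\det\Big(A+\sum_{j=1}^NR_j\Big)-\Phi_{[N]}(A).\]

\begin{theorem}\label{thm:logdet}
There are absolute constants $C,C_0\geq1$ such that
$\log\E\exp|\Im\cE(A)|\leq\Xi$ for every $A\in\D$, where we may take
\begin{enumerate}[(a)]
\item $\Xi=C\cL(\kappa k)$ under \eqref{eq:V};
\item $\Xi=C\cL(kK)+C\delta pN/K$ under \eqref{eq:W}, for any $K\geq C_0$.
\end{enumerate}
\end{theorem}

We treat the two cases together, setting $\kappa=\infty$ or $\delta=\infty$ for
the condition that is not assumed.

\begin{definition}
A {\bf state} is a tuple $(S,T,\eta,\eps)$ with $S\subseteq[N]$, $T\in\D$, and
$\eta,\eps\in(0,\infty)^k$, such that
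\[-\Im T\geq\Gamma_\act:=\sum_{s=1}^k(\eta_sQ_s+\eps_sP_s).\]
For such a state, write $M=M_S(T)$ and
\begin{equation}\label{eq:VH}
V_s=\eps_s+\Im\Tr Q_sM,\qquad H_s=\eta_s+\Im\Tr P_sM.
\end{equation}
The state is {\bf $K$-admissible} if $\eta_sV_s\geq K$ and $\eps_sH_s\geq K$ for
all $s$.
\end{definition}

\subsection{The effect of one row}
In this subsection, fix a deterministic $K$-admissible state and an index
$j\in S$ belonging to $\alpha_r$. Abbreviate $e=e_j$ and $y=y_j$, and set
\[S'=S\setminus\{j\},\qquad T'=T+R_j,\qquad P_s'=P_s(S'),\]
\begin{equation}\label{eq:chi}
w=\eps_r\Im(e^TMe)>0,\qquad\chi=\frac{w+\min(\kappa w,\delta p)}{K}.
\end{equation}
Expectations are over $y$. For a complex random variable $\zeta$, write
$\zeta=O_*(\chi)$ if
\[|\zeta|\leq C\ \text{ surely},\qquad|\E\zeta|\leq C\chi,\qquad
\E|\zeta|^2\leq C\chi.\]
This property is preserved under sums of boundedly many terms and under averages
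such as \eqref{eq:cauchy}. It holds in particular if $|\zeta|\leq C$ and
$\E|\zeta|\leq C\chi$.

We first insert the row while the self-energy of the other rows is held fixed.
Define
\[L=T-\cS_S[M]=M^{-1},\qquad L'=T'-\cS_{S'}[M],\qquad G=L'^{-1},\qquad
u=e^TMe,\qquad\sigma=\Tr Q_rM.\]
Then $L,L'\in\D$ and
\begin{equation}\label{eq:Lprime}
L'=L+uQ_r+\sigma ee^T+ey^T+ye^T.
\end{equation}
Setting $\Omega=\sum_s(H_sQ_s+V_sP_s')$, we have
\begin{equation}\label{eq:Omega}
-\Im L\geq\Omega+V_ree^T,\qquad-\Im L'\geq\Omega.
\end{equation}

\begin{lemma}\label{lem:frozen}
Let $K\geq24$, and let $W$ be real symmetric with $-\Omega\leq W\leq\Omega$. Then
\[\Im(\log\det L'-\log\det L-u\sigma)=O_*(\chi),\qquad\Tr W(G-M)=O_*(\chi).\]
\end{lemma}
\begin{proof}
Write $Q,H,V$ for $Q_r,H_r,V_r$, and set $\Lambda=-\Im L$ and $\rho=\Im u/H$.
By \eqref{eq:Omega}, $\Lambda\geq HQ+Vee^T$.

\medskip\noindent{\bf Step 1:} We collect deterministic bounds. By Lemma
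\ref{lem:linalg}(a),
\[V|u|^2\leq\|\Lambda^{1/2}Me\|^2=\Im u=\rho H,\qquad
\|\Lambda^{1/2}MQ^{1/2}\|_\HS^2=\Im\sigma\leq V.\]
Admissibility gives $HV\geq K$ and $\eps_rH\geq K$. Hence
\begin{equation}\label{eq:ubounds}
|u|\leq1/V,\qquad|u|^2\leq\rho H/V,\qquad\rho\leq1/K,\qquad\rho\leq w/K.
\end{equation}
For complex symmetric $Z$ with $\|Z\|_L\leq1/6$, define
\[G_Z=(L+Z)^{-1},\qquad u_Z=e^TG_Ze,\qquad\sigma_Z=\Tr QG_Z,\qquad
\omega_Z=u_Z(\sigma_Z-\sigma).\]
We have $\Lambda^{1/2}G_Z=(\Id+\Lambda^{1/2}MZ\Lambda^{-1/2})^{-1}\Lambda^{1/2}M$,
and the inverse on the right has norm at most $6/5$. So
$\|\Lambda^{1/2}G_Ze\|^2\leq2\rho H$ and
$\|\Lambda^{1/2}G_ZQ^{1/2}\|_\HS^2\leq2V$, and
\begin{equation}\label{eq:GZ}
\begin{aligned}
|u_Z|^2&\leq2\rho H/V\leq2/V^2,&\qquad\|Q^{1/2}G_Ze\|^2&\leq2\rho,\\
\|Q^{1/2}G_ZQ^{1/2}\|_\HS^2&\leq2V/H,&\|Q^{1/2}G_ZQ^{1/2}\|&\leq6/(5H).
\end{aligned}
\end{equation}
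For two such matrices $Z$ and $Z'$, the resolvent identity and the symmetry of
$G_Z$ give
\begin{equation}\label{eq:lip}
|u_Z-u_{Z'}|\leq2\rho H\|Z-Z'\|_L,\qquad|\sigma_Z-\sigma_{Z'}|\leq2V\|Z-Z'\|_L.
\end{equation}
In particular, $|\sigma_Z-\sigma|\leq V/3$ and $|\omega_Z|\leq\sqrt2/3<1/2$.

By \eqref{eq:Omega}, $\|W\|_L\leq1$ and $\|W\|_{L'}\leq1$. So the function
\[f(\tau)=\log\det(L'+\tau W)-\log\det(L+\tau W)-u\sigma_{\tau W}
-\Log(1-\omega_{\tau W})\]
is analytic for $|\tau|<1/6$. At $\tau=0$ we have $\omega_0=0$ and
$\partial_\tau\omega_{\tau W}=u\,\partial_\tau\sigma_{\tau W}$, so the derivatives
of the last two terms cancel. Thus
\[f(0)=\log\det L'-\log\det L-u\sigma,\qquad f'(0)=\Tr W(G-M).\]
By \eqref{eq:cauchy}, it suffices to show that $\Im f(\tau)=O_*(\chi)$ for each
$|\tau|\leq1/8$. Fix such a $\tau$, and put $Z=\tau W$ and $Z'=Z+uQ$. Since
$\|uQ\|_L\leq|u|/H\leq1/K\leq1/24$, we have $\|Z'\|_L\leq1/6$.

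\medskip\noindent{\bf Step 2:} We account for the term $uQ$ in
\eqref{eq:Lprime}. By \eqref{eq:ubounds}--\eqref{eq:lip},
\begin{align*}
|\log\det(L+Z')-\log\det(L+Z)-u\sigma_Z|
&=\Big|u\int_0^1(\sigma_{Z+\theta uQ}-\sigma_Z)\,d\theta\Big|
\leq\frac{2V|u|^2}{H}\leq2\rho,\\
|\omega_{Z'}-\omega_Z|&\leq2\rho|u|\cdot\frac V3
+\sqrt{\frac{2\rho H}{V}}\cdot\frac{2V|u|}{H}\leq4\rho.
\end{align*}
As $\rho\leq\min(1,\chi)$, it remains to show that $\vartheta=O_*(\chi)$, where
\[\vartheta=\Im\big(\log\det(L'+Z)-\log\det(L+Z')\big)-\Arg(1-\omega_{Z'}).\]

\medskip\noindent{\bf Step 3:} We account for the random row. The matrices
$L'+Z$ and $L+Z'$ differ by $\sigma ee^T+ey^T+ye^T$. Put $c=e^TG_{Z'}y$ and
$q=y^TG_{Z'}y$, noting that $G_{Z'}$ is deterministic. The ratio of the two
determinants is
\[\det\left[\Id_2+\begin{pmatrix}\sigma&1\\1&0\end{pmatrix}
\begin{pmatrix}u_{Z'}&c\\c&q\end{pmatrix}\right]
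=(1+c)^2-u_{Z'}(q-\sigma)=1-\omega_{Z'}+\xi,\]
where $\xi=2c+c^2-u_{Z'}(q-\sigma_{Z'})$. By Lemma \ref{lem:linalg}(c),
\[\vartheta=\Arg(1-\omega_{Z'}+\xi)-\Arg(1-\omega_{Z'}),\]
so $|\vartheta|\leq2\pi$. Let $h(t)=\min(t,t^2)$. Using Taylor's formula when
$|\xi|\leq1/4$, and the bound $|\vartheta|\leq2\pi$ otherwise, we get
\begin{equation}\label{eq:theta}
\vartheta^2+\Big|\vartheta-\Im\frac{\xi}{1-\omega_{Z'}}\Big|\leq Ch(|\xi|).
\end{equation}
Now $\E c=0$, $\E q=\sigma_{Z'}$, and $\E|c|^2\leq2\rho$ by \eqref{eq:GZ}. Thus
$|\E\xi|\leq2\rho$. Applying \eqref{eq:V} or \eqref{eq:W} to the real and
imaginary parts of the upper-left block of $G_{Z'}$, and using \eqref{eq:GZ},
we obtain respectively
\[\E|u_{Z'}(q-\sigma_{Z'})|^2\leq4\kappa\rho,\qquad
\E|u_{Z'}(q-\sigma_{Z'})|\leq\frac{4\delta p}{HV}\leq\frac{4\delta p}{K}.\]
Since $h$ is increasing and $h(t_1+t_2+t_3)\leq9\sum_lh(t_l)$, it follows that
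\[\E h(|\xi|)\leq C\big(\rho+\min(\kappa\rho,\delta p/K)\big)\leq C\chi.\]
With \eqref{eq:theta}, this gives $\vartheta=O_*(\chi)$.
\end{proof}

Next we let the self-energy of the other rows adjust. This is where
admissibility is needed for every $s$, and not only for $s=r$.

\begin{lemma}\label{lem:step}
There is an absolute constant $K_0$ such that, if $K\geq K_0$ and $W$ is a
deterministic symmetric matrix with $\|W\|_T\leq1$, then
\[\Im\big(\Phi_{S'}(T')-\Phi_S(T)\big)=O_*(\chi),\qquad
\Tr W\big(M_{S'}(T')-M_S(T)\big)=O_*(\chi).\]
\end{lemma}
\begin{proof}
Let $\Delta=G-M$, and define
\[\varphi_s=H_s\Tr Q_s\Delta,\qquad\psi_s=V_s\Tr P_s'\Delta,\qquad
J=\sum_s(|\varphi_s|^2+|\psi_s|^2).\]
Then $J$ is the average of $|\Tr W_\pm\Delta|^2$ over the $2^{2k}$ choices of
signs in $W_\pm=\sum_s(\pm H_sQ_s\pm V_sP_s')$. Lemma \ref{lem:frozen} applies to
each $W_\pm$, so
\begin{equation}\label{eq:J}
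J\leq C,\qquad\E J\leq C\chi,
\end{equation}
with no dependence on $k$. Take $K$ large enough that $J\leq K^2/16$.

Consider the matrix
\[E=\cS_{S'}[\Delta]=\sum_s\Big(\frac{\psi_s}{\eta_sV_s}\,\eta_sQ_s
+\frac{\varphi_s}{\eps_sH_s}\,\eps_sP_s'\Big).\]
By admissibility, each fraction has modulus at most $1/4$. As $\Im T'=\Im T$,
Lemma \ref{lem:linalg}(b) gives $T'+E\in\D$ and
$-\Im(T'+E)\geq\frac12\sum_s(\eta_sQ_s+\eps_sP_s')$. Moreover
$T'+E-\cS_{S'}[G]=L'=G^{-1}$ and $\Im G>0$. By the uniqueness in Proposition
\ref{prop:HRS},
\[G=M_{S'}(T'+E).\]
We substitute $G=M+\Delta$ in \eqref{eq:Phi}, and use
$\frac12\Tr M\cS_S[M]=\frac12\Tr M\cS_{S'}[M]+u\sigma$. This yields the identity
\begin{align}
\Phi_{S'}(T')-\Phi_S(T)&=\big[\log\det L'-\log\det L-u\sigma\big]
-\tfrac12\Tr\Delta\cS_{S'}[\Delta]\nonumber\\
&\qquad+\big[\Phi_{S'}(T')-\Phi_{S'}(T'+E)+\Tr EG\big].\label{eq:three}
\end{align}
The imaginary part of the first term is $O_*(\chi)$ by Lemma \ref{lem:frozen}.
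The second term equals $-\sum_s\varphi_s\psi_s/(H_sV_s)$, which has modulus at
most $J/K$. For the third, note that
\[\Im\Tr\eta_sQ_sG\leq\eta_sV_s+|\varphi_s|\leq2\eta_sV_s,\qquad
\Im\Tr\eps_sP_s'G\leq\eps_sH_s+|\psi_s|\leq2\eps_sH_s.\]
Apply Lemma \ref{lem:tools}(b) at the point $T'+E$ with increment $-E$, taking
the matrices $W_l$ to be $\eta_sQ_s/2$ and $\eps_sP_s'/2$. This bounds the
modulus of the third term by
\[24\sum_s\Big(\frac{|\psi_s|^2}{\eta_sV_s}+\frac{|\varphi_s|^2}{\eps_sH_s}\Big)
\leq\frac{24J}{K}.\]
By \eqref{eq:J} and \eqref{eq:three}, the first claim holds for all $K\geq K_1$,
where $K_1$ is an absolute constant.

Now let $K\geq K_0:=6K_1$ and $|\tau|\leq1/2$. By Lemmas \ref{lem:linalg}(b) and
\ref{lem:tools}(a), $(S,T+\tau W,\eta/2,\eps/2)$ is a $(K/6)$-admissible state.
Its value of $w$ is at most $3w/2$, so its value of $\chi$ is at most $9\chi$.
The first claim therefore gives
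$\Im(\Phi_{S'}(T'+\tau W)-\Phi_S(T+\tau W))=O_*(\chi)$. The second claim follows
from \eqref{eq:dPhi} and \eqref{eq:cauchy}.
\end{proof}

\subsection{Initializing the regularization}
We need a starting state whose regularization is cheap, but whose products
$\eta_s\eps_s$ are not too small. It need not be admissible.

\begin{lemma}\label{lem:init}
Let $A\in\D$, $K>0$, and $S=[N]$. There exist $\eta,\eps\in(0,\infty)^k$ such
that the state with $T=A-i\Gamma_\act$ satisfies $\eta_s\eps_s\leq K$ for all
$s$, and
\[\Im\Tr\Gamma_\act M\leq2kK,\qquad
\sum_{s=1}^k\log\frac{K}{\eta_s\eps_s}\leq k\log\Big(2+\frac{p}{kK}\Big).\]
\end{lemma}
\begin{proof}
For $\eta,\eps\in[0,\infty)^k$, the matrix $M=M_S(A-i\Gamma_\act)$ depends
continuously on $(\eta,\eps)$ and has norm at most $\|(\Im A)^{-1}\|$. So we may
choose $c_A>\sqrt K$ that bounds all of the numbers $\Im\Tr Q_sM$ and
$\Im\Tr P_sM$. Define $V_s,H_s$ by \eqref{eq:VH}, and let $K/0=\infty$. Brouwer's
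theorem on $[0,c_A]^{2k}$ gives a solution of
\[\eta_s=\min(c_A,K/V_s),\qquad\eps_s=\min(c_A,K/H_s),\qquad s=1,\ldots,k.\]
Its coordinates are positive, and $\eta_sV_s\leq K$ and $\eps_sH_s\leq K$. This
proves $\eta_s\eps_s\leq K$ and $\Im\Tr\Gamma_\act M\leq2kK$.

Put $\theta_s=(\Im\Tr Q_sM)(\Im\Tr P_sM)$. We claim that
\begin{equation}\label{eq:product}
K/(\eta_s\eps_s)\leq2+\theta_s/K.
\end{equation}
If $\eta_s=c_A$, then $\eps_s\leq K/c_A<c_A$. So $\eps_s=K/H_s\geq K/(2c_A)$, and
\eqref{eq:product} holds. The case $\eps_s=c_A$ is symmetric. Otherwise
$\eta_sV_s=\eps_sH_s=K$, and
\[K^2/(\eta_s\eps_s)=V_sH_s\leq\eta_sV_s+\eps_sH_s+\theta_s=2K+\theta_s.\]

Finally, the matrix $W=\sum_s(\Im\Tr P_sM)Q_s$ has rank at most $p$ and satisfies
$0\leq W\leq-\Im M^{-1}$. By Lemma \ref{lem:linalg}(a),
$\|W^{1/2}MW^{1/2}\|\leq1$. Hence $\sum_s\theta_s=\Im\Tr WM\leq p$. The last
assertion follows from \eqref{eq:product} and concavity of the logarithm.
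\end{proof}

\subsection{The supermartingale}

\begin{proof}[Proof of Theorem \ref{thm:logdet}]
Fix $K\geq K_0$. We construct a sequence of states, together with real matrices
$\Gamma\geq\Gamma_\act$, such that at all times
\[T=A+\sum_{j\notin S}R_j-i\Gamma.\]
Start from the state of Lemma \ref{lem:init}, with $\Gamma=\Gamma_\act$. For
$j=1,\ldots,N$, do the following.
\begin{itemize}
\item \emph{Doubling.} While the state is not $K$-admissible, take the first
violated condition in some fixed order. If it is $\eta_sV_s<K$, set
$W=\eta_sQ_s$ and then double $\eta_s$. If it is $\eps_sH_s<K$, set $W=\eps_sP_s$
and then double $\eps_s$. In either case, replace $\Gamma$ by $\Gamma+W$ and $T$
by $T-iW$. The matrix $\Gamma_\act$ also increases by $W$.
\item \emph{Revealing.} Remove $j$ from $S$ and add $R_j$ to $T$, keeping
$\eta,\eps,\Gamma$ unchanged. The matrix $\Gamma_\act$ decreases by
$\eps_re_je_j^T$, where $y_j$ is a row of $\alpha_r$.
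\end{itemize}
The state just before row $j$ is revealed depends only on $y_1,\ldots,y_{j-1}$.
Fix a sign $\pm$, and follow the quantity
\[\Psi=\pm\big(\Im\Phi_S(T)+\Re\Tr\Gamma M\big)
+2\Im\Tr\Gamma M+\Im\Tr\Gamma_\act M.\]

\medskip\noindent{\bf Step 1:} We count the doublings. Since
$\eta_s\eps_s\leq\min(\eta_sV_s,\eps_sH_s)$, a doubling with index $s$ occurs
only when $\eta_s\eps_s<K$. It doubles this product, which never decreases. By
Lemma \ref{lem:init}, the total number of doublings is therefore at most
\begin{equation}\label{eq:count}
k+k\log_2\big(2+p/(kK)\big)\leq C\cL(kK)/K.
\end{equation}
In particular, the construction terminates.

\medskip\noindent{\bf Step 2:} We show that a doubling increases $\Psi$ by at
most $88K$. For $\theta\in[0,1]$, interpolate by $T_\theta=T-i\theta W$,
$\Gamma+\theta W$, and $\Gamma_\act+\theta W$. Let
$g(\theta)=\Tr WM_S(T_\theta)$. The violated condition gives $\Im g(0)<K$. As
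$0\leq W\leq-\Im T_\theta$, Lemma \ref{lem:tools}(a) gives $|g'|\leq2\Im g$. So
$\Im g\leq e^2K\leq8K$ on $[0,1]$.

Let $P$ be either $\Gamma+\theta W$ or $\Gamma_\act+\theta W$, so that
$\|P\|_{T_\theta}\leq1$. By \eqref{eq:dPhi}, the symmetry of $\cH$, and Lemma
\ref{lem:tools}(a),
\[\partial_\theta\Phi_S(T_\theta)=-ig,\qquad
\big|\partial_\theta\Tr PM_S(T_\theta)-g\big|=|\cH_{T_\theta}(W,P)|\leq2\Im g.\]
The two terms $\Re g$ in $\partial_\theta\Psi$ cancel. What remains is at most
$(2+6+3)\Im g\leq88K$.

\medskip\noindent{\bf Step 3:} We consider the revealing of row $j$, conditional
on $y_1,\ldots,y_{j-1}$. Let $M'$ and $\Gamma'_\act$ be the new values of $M$ and
$\Gamma_\act$, and let $w,\chi$ be as in \eqref{eq:chi}. Then
\[\Im\Tr\Gamma'_\act M'-\Im\Tr\Gamma_\act M=\Im\Tr\Gamma'_\act(M'-M)-w.\]
Lemma \ref{lem:step}, applied with $W=\Gamma$ and $W=\Gamma'_\act$, shows that
the increment of $\Psi$ is $\zeta-w$ for a real variable $\zeta=O_*(\chi)$. Since
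$\zeta$ is bounded, $\E e^\zeta\leq1+\E\zeta+C\E\zeta^2\leq e^{C_1\chi}$ for an
absolute constant $C_1$.

Let $C_0=\max(K_0,2C_1)$. In case (a), take $K=C_0\kappa$ and $\epsilon_0=0$. In
case (b), take the given $K\geq C_0$ and $\epsilon_0=C_1\delta p/K$. In both
cases $C_1\chi\leq w+\epsilon_0$, so
\[\E\big[e^{\zeta-w}\mid y_1,\ldots,y_{j-1}\big]\leq e^{\epsilon_0}.\]

\medskip\noindent{\bf Step 4:} Let $\Psi_0$ be the initial value of $\Psi$. Let
$\Psi_j$ be its value just after row $j$ is revealed, and let $d_j$ be the number
of doublings up to that time, with $d_0=0$. By Steps 2 and 3,
$\exp(\Psi_j-88Kd_j-j\epsilon_0)$ is a supermartingale. With \eqref{eq:count},
this gives
\[\log\E e^{\Psi_N-\Psi_0}\leq C\cL(kK)+N\epsilon_0.\]
At the end $S=\emptyset$, and Lemma \ref{lem:tools}(c) gives
$\Psi_N\geq\pm\Im\log\det(A+\sum_jR_j)$, because $\pi/2\leq2$. At the start,
Lemmas \ref{lem:tools}(c) and \ref{lem:init} give
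$\Psi_0\leq\pm\Im\Phi_{[N]}(A)+10kK$. Hence
\[\log\E e^{\pm\Im\cE(A)}\leq C\cL(kK)+N\epsilon_0.\]
We sum the expectations over the two signs, and in case (a) we use
$\cL(C_0\kappa k)\leq C_0\cL(\kappa k)$.
\end{proof}

\appendix

\section{Details for the lower bounds}\label{app:examples}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) Let $W$ be a GOE matrix of size $p$ with off-diagonal variance $1/p$, and let
$\mu_{\mathrm{sc}}$ be the semicircle law. Bourgade, Lopatto, and Zeitouni
\cite[Theorem 1.2]{BLZ} proved that, for any fixed $c\in(0,2)$,
\[\frac{\pi p}{\sqrt2\log p}\,\sup_{|x|<2-c}
(\mu_W-\mu_{\mathrm{sc}})\big((x,\infty)\big)\to1\]
in probability. As $\sqrt2/\pi>0.4$, we have
$\P[\dK(\mu_W,\mu_{\mathrm{sc}})>0.4\log p/p]\to1$.

Now fix $p$ and let $n\to\infty$. By the central limit theorem,
$\sqrt{n/p}\,(\hS-\Id)$ converges in law to $W$. By the explicit form of the
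Marcenko-Pastur density, the image of $\mu_0$ under $x\mapsto\sqrt{n/p}\,(x-1)$
converges to $\mu_{\mathrm{sc}}$ in $\dK$. The distance $\dK$ is invariant under
this map, and $\dK(\mu_W,\mu_{\mathrm{sc}})$ is continuous in $W$. So
$\dK(\mu_{\hS},\mu_0)$ converges in law to $\dK(\mu_W,\mu_{\mathrm{sc}})$. It
suffices to choose $n(p)$ large enough.

(b) Choose $k$ disjoint sets of $\kappa$ coordinates in $\R^p$. Let $I_r=\kappa$,
$n=\kappa k$, $U=\Id_n$, and $B=\Id_n/\kappa$, with no fixed effects. Let each row
of $\alpha_r$ be $\sqrt\kappa$ times a uniformly chosen coordinate vector from
the $r^{\text{th}}$ set, with an independent uniform sign. Then $\Sigma_r$ is the
projection onto these coordinates. Condition \eqref{eq:V} holds, because
$\E(y^T\Theta y)^2=\kappa\sum_l\Theta_{ll}^2$, with $l$ ranging over the set.

The equations \eqref{eq:ab} decouple into $a_r=-\kappa/(z+b_r)$ and
$b_r=-1/(1+a_r/\kappa)$. Hence
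$\mu_0=(\kappa k/p)\nu+(1-\kappa k/p)\delta_0$, where $\nu$ is the Marcenko-Pastur
law with ratio 1. We have $\nu((0,1))=\frac13+\frac{\sqrt3}{2\pi}>\frac12$. But
$\hS$ is diagonal with integer entries, so $\mu_{\hS}((0,1))=0$. Therefore
$2\dK(\mu_{\hS},\mu_0)\geq\kappa k/(2p)$.

(c) Esseen's inequality \cite{Ess} states that, for i.i.d.\ real variables
$\xi_l$ and any $t>0$,
\[\sup_x\P[x\leq\xi_1+\ldots+\xi_n\leq x+t]\leq
Ct\big(n\,\E\min((\xi_1-\xi_2)^2,t^2)\big)^{-1/2}.\]
Apply this to the squares of the entries in one column of $\alpha$, with $t$ any
fixed multiple of $\sqrt n$. These squares have infinite variance, so the right
side tends to 0. Thus the modulus of each diagonal entry of $\sqrt n(\hS-\Id)$
tends to infinity in probability. The off-diagonal entries have mean 0 and
variance 1. By Weyl's inequality, with probability tending to 1, this matrix has
no eigenvalue in $[-3\sqrt p,3\sqrt p]$. For $n\geq p$, the corresponding
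interval for $\hS$ has full $\mu_0$-measure, so $\dK\geq1/2$ on this event.
\end{proof}

\section{From log-determinants to eigenvalue distributions}\label{app:conclusion}

For $z\in\C^+$ and $\gamma\in(0,1]$, set $F_\gamma=F-i\gamma\Id_N$ and
\[A=A(z,\gamma)=\begin{pmatrix}-z\Id_p&0\\0&-F_\gamma^{-1}\end{pmatrix}\in\D,
\qquad\text{so that}\qquad
A+\sum_jR_j=\begin{pmatrix}-z\Id_p&\alpha^T\\\alpha&-F_\gamma^{-1}\end{pmatrix}.\]
The bound of Theorem \ref{thm:logdet} does not depend on $z$ or $\gamma$. We may
therefore let $\gamma$ and $\Im z$ tend to 0 with the model held fixed.

\begin{lemma}\label{lem:limit}
Fix $z\in\C^+$ and a realization of $\alpha$. As $\gamma\to0$, the upper-left
$p\times p$ blocks of $(A+\sum_jR_j)^{-1}$ and of $M_{[N]}(A)$ converge to
$(\hS-z\Id_p)^{-1}$ and $-(z\Id_p+b\cdot\Sigma)^{-1}$ respectively, and
\[\Im\cE(A)\to p\int\Arg(\lambda-z)\,d(\mu_{\hS}-\mu_0)(\lambda).\]
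\end{lemma}
\begin{proof}
By the Schur complement formula, the first block is
$(\alpha^TF_\gamma\alpha-z\Id_p)^{-1}$, and
\[\log\det\Big(A+\sum_jR_j\Big)-\log\det(-F_\gamma^{-1})
=\log\det(\alpha^TF_\gamma\alpha-z\Id_p).\]
The branches agree because both sides are continuous in $\alpha$ and coincide at
$\alpha=0$. As $\gamma\to0$, the block tends to $(\hS-z\Id_p)^{-1}$, and the
imaginary part of the right side tends to $p\int\Arg(\lambda-z)\,d\mu_{\hS}$.

For the deterministic side, let $M=M_{[N]}(A)$, $a_s^\gamma=\Tr Q_sM$, and
$b_s^\gamma=\Tr P_sM$. The Dyson equation reads
\[M=-\diag\big((z\Id_p+b^\gamma\cdot\Sigma)^{-1},\,
(F_\gamma^{-1}+D(a^\gamma))^{-1}\big).\]
So $(a^\gamma,b^\gamma)$ solves \eqref{eq:ab} with $F_\gamma$ in place of $F$.
Call the first block $\Pi_\gamma(z)$, and let $m_\gamma=p^{-1}\Tr\Pi_\gamma$.
Since $\Im b^\gamma_s\geq0$, we have $\|\Pi_\gamma\|\leq1/\Im z$ and
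$|a_s^\gamma|\leq\Tr\Sigma_s/\Im z$. Hence there is a number $t_0$, independent
of $\gamma$, such that for $\Im z\geq t_0$,
\begin{equation}\label{eq:far}
\|F_\gamma D(a^\gamma)\|\leq1/2,\qquad|b_s^\gamma|\leq2N(\|F\|+1).
\end{equation}
For such $z$, any limit point of $(a^\gamma,b^\gamma)$ as $\gamma\to0$ solves
\eqref{eq:ab} with $b_s\in\overline{\C^+}$. The first equation of \eqref{eq:ab}
then forces $a_s\in\C^+\cup\{0\}$. So the limit point is the solution in Theorem
\ref{thm:FJ}. By Vitali's theorem, $\Pi_\gamma(z)$ converges for every
$z\in\C^+$ to an analytic function. The solution $b$ is analytic on $\C^+$
\cite[Appendix C]{FJ}, so this limit equals $-(z\Id_p+b\cdot\Sigma)^{-1}$
everywhere. In particular, $m_\gamma\to m_0$ on $\C^+$.

Finally, let $\phi_\gamma(z)=\Phi_{[N]}(A)-\log\det(-F_\gamma^{-1})$, and write
$z=x+iv$. By \eqref{eq:dPhi}, $\phi_\gamma'=-pm_\gamma$. As $v\to\infty$ with
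$x$ and $\gamma$ fixed, $a^\gamma\to0$ and $b^\gamma$ stays bounded. Then
\eqref{eq:Phi} gives $\Im\phi_\gamma\to-p\pi/2$. Therefore
\[\Im\phi_\gamma(x+iv)=-\frac{p\pi}2+p\int_v^\infty\Re m_\gamma(x+it)\,dt.\]
The resolvent identity gives
$|m_\gamma(x+it)+1/(it)|\leq(|x|+\|b^\gamma\cdot\Sigma\|)/t^2$. By
\eqref{eq:far} and $|m_\gamma(x+it)|\leq1/t$, we may apply dominated convergence
as $\gamma\to0$. By Fubini's theorem, the limit is
\[-\frac{p\pi}2+p\int\arctan\Big(\frac{\lambda-x}{v}\Big)d\mu_0(\lambda)
=p\int\Arg(\lambda-z)\,d\mu_0(\lambda).\qedhere\]
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:main} and \ref{thm:weak}]
Let $\Xi$ be as in Theorem \ref{thm:logdet}, and set $\nu=\mu_{\hS}-\mu_0$. As
$v\downarrow0$,
\[\Arg(\lambda-x-iv)\to-\pi\big(\mathbf{1}\{\lambda<x\}
+\tfrac12\mathbf{1}\{\lambda=x\}\big).\]
We apply Theorem \ref{thm:logdet}, Lemma \ref{lem:limit}, and Fatou's lemma,
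first as $\gamma\to0$ and then as $v\to0$. This gives
\[\E\exp\Big(\pi p\,\big|\nu((-\infty,x))+\tfrac12\nu(\{x\})\big|\Big)\leq e^\Xi
\qquad\text{for all }x\in\R.\]
Taking one-sided limits in $x$ and using Fatou's lemma again, we obtain the same
bound for $\nu((-\infty,x))$ and for $\nu((-\infty,x])$.

For $1\leq l\leq p-1$, let $x_l=\inf\{x:\mu_0((-\infty,x])\geq l/p\}$. By
monotonicity of distribution functions,
\[\dK(\mu_{\hS},\mu_0)\leq\frac1p+\max_l\max\big(|\nu((-\infty,x_l))|,\,
|\nu((-\infty,x_l])|\big),\]
where the maximum is 0 if $p=1$. Consequently
\begin{equation}\label{eq:final}
\log\E\exp\big(p\,\dK(\mu_{\hS},\mu_0)\big)\leq1+\log(2p)+\Xi.
\end{equation}
Since $\cL(\kappa k)\geq\cL(1)=\log(2+p)$, this and Markov's inequality prove
Theorem \ref{thm:main}(a).

For Theorem \ref{thm:main}(b), let $W=(\Im z)\diag(\Theta,0)$, so that
$\|W\|_A\leq1$. By \eqref{eq:dPhi} and \eqref{eq:cauchy} with $\tau_0=1/2$,
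\[\frac14\Big|\Tr W\Big[\Big(A+\sum_jR_j\Big)^{-1}-M_{[N]}(A)\Big]\Big|
\leq\frac1{2\pi}\int_0^{2\pi}\big|\Im\cE(A+\tfrac12e^{i\theta}W)\big|\,d\theta.\]
By Jensen's inequality and Theorem \ref{thm:logdet}, the exponential of the left
side has expectation at most $e^\Xi$. Now let $\gamma\to0$, using Lemma
\ref{lem:limit} and Fatou's lemma.

For Theorem \ref{thm:weak}, fix $t\in(0,1)$ and take $K=tp/k$, which exceeds
$C_0$ for large $p$. Then
\[\Xi/p\leq Ct\log(2+1/t)+C\delta kN/(tp).\]
By \eqref{eq:final}, Markov's inequality, and the Borel-Cantelli lemma,
$\limsup_p\dK(\mu_{\hS},\mu_0)\leq Ct\log(2+1/t)$ almost surely. Letting $t\to0$
along a sequence completes the proof.
\end{proof}

\end{document}
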